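# Resonance widths and escape times of periodic open quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the resonance widths $y=|\mathrm{Im}\,k|$ of a long open quantum graph made of $N$ identical cells. Barra and Gaspard proposed that it follows a power law $y^{-3/2}$, with an amplitude set by the classical diffusion coefficient. We prove that this law fails for every periodic chain whose bond scattering matrix is invertible: the fraction of resonances wider than $y$ is at most $C(N^{-1}+e^{-cNy})$, for all $N$ and $y$. We then obtain the law that replaces it. For any number of propagating modes and any bond lengths, the products $Ny$ are asymptotically distributed as the widths of a two-vertex graph built from the Bloch waves. Accordingly, wave packets escape in a time of order $N$, before the classical decay sets in.

## 1 Introduction

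This article concerns the scattering resonances $k_n=x_n-iy_n$ of a quantum graph made of $N$ identical cells and opened at both ends. The classical motion on such a chain is diffusive. Its escape rate, the leading Pollicott–Ruelle resonance, is $\gamma_{\rm cl}\simeq\pi^2\mathcal D/N^2$, where $\mathcal D$ is the diffusion coefficient.

Barra and Gaspard [1] argued that this diffusion shows up in the quantum system in two ways. The staying probability should decay at first with the rate $\gamma_{\rm cl}$. The widths larger than $\gamma_{\rm cl}$ should obey the law proposed by Borgonovi, Guarneri and Shepelyansky [2],

$$\mathrm{Prob}\{y_n\ge y\}\simeq \frac2N\sqrt{\frac{a\mathcal D}{y}},\tag{1}$$

with a constant $a$ of order one. They supported (1) by computations on chains of up to eight cells and left its validity open. They also observed bands of resonances approaching the real axis as $1/N$, a family of broad resonances independent of $N$, and a shrinking of the power-law range as $N$ grows.

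For disordered wires with many channels, the exponent in (1) has since been derived within the nonlinear $\sigma$-model [3]. For periodic systems, precise asymptotics are known with one channel [4–6]. The closest result to ours is that of Klopp [6], for truncated periodic potentials on $\mathbb Z$. He showed that the widths are of order $1/N$ inside the bands and reach $\ln N/N$ near exceptional energies, and that finitely many resonances stay deep in the complex plane. In multidimensional cylinders, finitely many resonances near an isolated energy have been described [7]. Ballistic behavior of long periodic chains of chaotic cells has been found in spectral correlations and in the conductance [8,9].

These results do not decide (1) for a multiconnected graph. Several Bloch modes propagate and are mixed at the ends, and a transfer matrix need not exist. Moreover, (1) is an average over all $\mathrm{Re}\,k$. With incommensurate lengths it involves infinitely many inequivalent band edges and exceptional points, so uniform estimates are needed.

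Our aim is to settle the question for an arbitrary cell. Under the nondegeneracy condition $\det T\ne0$ used in [1], we prove three results.

1. Every unit window of $\mathrm{Re}\,k$ contains at most $C(1+Ne^{-cNy})$ resonances wider than $y$. This rules out (1) for long chains (Theorem 1).
2. The distribution of $Ny_n$ is given asymptotically by the Bloch velocities and the reflection matrices of the two ends (Theorem 2).
3. In a chain cut out of the infinite graph, a wave packet escapes on the time scale $N$, apart from its weight in flat bands (Theorem 3).

Section 2 defines the chains. Section 3 shows that the reflection determinant of a half-infinite chain divides an exponential polynomial, which is the source of the uniform estimates. Section 4 treats the resonances and Section 5 the staying probability. The examples of [1] are discussed in Section 6, and Section 7 concludes.

## 2 Periodic open quantum graphs

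### 2.1 Definition of the chains

Each vertex carries a unitary scattering matrix independent of $k$, for instance the Neumann matrix $\sigma_{ab}=2/\nu-\delta_{ab}$ at a vertex of valence $\nu$. A cell is a finite graph together with the $w$ bonds that join it to its left neighbor. The chain $\Gamma_N$ is a row of $N$ cells between two fixed finite end pieces, which carry all the leads. The right end piece includes the $w$ bonds joining it to the last cell.

We call the chain *cut out* if it is obtained from the infinite periodic graph by keeping finitely many vertices, with their scattering matrices, and turning the severed bonds into leads. This is assumed only where stated.

The distinct bond lengths $l_1,\dots,l_d$ are arbitrary, and $l_{\min}$ is the smallest. A cell has total length $\ell$, and $\Gamma_N$ has total length $L_N=N\ell+O(1)$. Positive constants $c,C$ depend only on the cell and the end pieces, unless a test function is involved.

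### 2.2 Scattering matrix and resonances

The vertex matrices form a unitary matrix $\mathcal T$, with a lead-to-lead block $T_{cc}$, a bond-to-bond block $T$, and off-diagonal blocks $T_{cb},T_{bc}$. Let $D(k)=\mathrm{diag}(e^{ikl_b})$ act on the directed bonds. The secular function and the scattering matrix are [1,10]

$$Z_N(k)=\det(I-DT),\qquad S_N(k)=T_{cc}+T_{cb}(D^{-1}-T)^{-1}T_{bc}.\tag{2}$$

The resonances $k_n=x_n-iy_n$, $y_n\ge0$, are the zeros of $Z_N$, counted with multiplicity. Throughout we assume

$$\det T\ne0 .\tag{3}$$

The two diagonal blocks of a unitary matrix have determinants of equal modulus. Hence $|\det T|=|\det T_{cc}|$ does not depend on $N$. For Neumann vertices, (3) says that no vertex has as many leads as bonds [11]. Under (3), the density of resonances along the real axis is $L_N/\pi$ [1,10].

We evaluate $\det(\mathcal T-0\oplus D^{-1})$ in two ways, by a Schur complement and by factoring out $\mathcal T$. This gives

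$$f_N(k):=\det S_N(k)=c_N\,e^{2ikL_N}\,\frac{\overline{Z_N(\bar k)}}{Z_N(k)},\qquad |c_N|=1 .\tag{4}$$

The zeros of $f_N$ in the upper half-plane are therefore the points $x_n+iy_n$ with $y_n>0$.

As a function of $z=(e^{ikl_1},\dots,e^{ikl_d})$, the matrix $S_N$ is analytic in the unit polydisc, and it is a contraction there by flux balance. At $z=0$ we have $|f_N|=|\det T|$. By the Schwarz lemma there is a height $h$, independent of $N$, such that $|f_N|\ge|\det T|/2$ for $\mathrm{Im}\,k\ge h$. In particular all $y_n<h$.

Since $|f_N|\le1$, its modulus is at most that of its Blaschke product. Using $-\ln(1-t)\ge t$ in each factor, we get

$$\sum_n\frac{2\eta\,y_n}{(x-x_n)^2+(\eta+y_n)^2}\le\ln\frac1{|f_N(x+i\eta)|},\qquad \eta>0 .\tag{5}$$

The determinant of $S$ at complex wavenumber is also the starting point of [3].

### 2.3 Averages over the wavenumber

We use the torus description of [12]. Let $\Omega$ be the closure of $\{(e^{ixl_1},\dots,e^{ixl_d}):x\in\mathbb R\}$. For $\omega\in\Omega$, multiplying $z$ by $\omega$ gives another periodic chain, since the phases can be absorbed in the vertex matrices. We write $\langle\cdot\rangle$ for the Haar average over $\omega$.

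Let $\varphi$ be continuous, and let $\chi$ be continuous with compact support and integral one. The sum $\sum_n\chi(x_n)\varphi(y_n)$ is continuous in $\omega$. Weyl's equidistribution theorem therefore gives

$$\mu_N[\varphi]:=\lim_{X\to\infty}\frac1X\sum_{0\le x_n\le X}\varphi(y_n)=\Big\langle\sum_n\chi(x_n)\varphi(y_n)\Big\rangle .\tag{6}$$

The probability in (1) is the normalized measure $\pi\mu_N/L_N$.

## 3 The half-infinite chain

### 3.1 Convergence of the scattering determinant

Let $S_L$ be the scattering matrix of the left end piece followed by infinitely many cells. It is given by (2), which makes sense on $\ell^2$ for $z$ in the polydisc. Define $S_R$ in the same way for the right end, and put $f_\infty=\det S_L\det S_R$.

The Taylor coefficients of these matrices in $z$ are sums over paths. A path with at most $N$ bonds cannot go from one end piece to the other, so $S_N$ and $S_L\oplus S_R$ agree up to order $N$. The Schwarz lemma yields

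$$|f_N(k)-f_\infty(k)|\le 2e^{-Nl_{\min}\mathrm{Im}\,k}.\tag{7}$$

In particular $|f_\infty|\le1$ and $f_\infty\not\equiv0$.

### 3.2 An algebraic relation

Let $\mathbb K$ be the field generated over $\mathbb C$ by the functions $e^{ikl_1},\dots,e^{ikl_d}$. One cell has reflection and transmission matrices $r,t$ from the left and $r',t'$ from the right, with entries in $\mathbb K$. Because the cell contains its joining bonds, $r,t,t'$ tend to zero as $\mathrm{Im}\,k\to\infty$. The reflection matrix $R$ of a half-infinite row of cells satisfies

$$R-r-t'R(I-r'R)^{-1}t=0 .\tag{8}$$

We now use an argument familiar from first-passage generating functions of random walks [13]. The Jacobian of (8) with respect to $R$ tends to the identity as $\mathrm{Im}\,k\to\infty$, so its determinant is not identically zero. Apply to (8) any derivation of the field $\mathbb K(R)$ that vanishes on $\mathbb K$. The invertibility of the Jacobian shows that it also vanishes on the entries of $R$. In characteristic zero, a finitely generated extension with no nonzero derivation is algebraic [14, Ch. VIII, §5].

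The entries of $R$ are thus algebraic over $\mathbb K$. So are those of $S_L$, which is a rational function of $R$ over $\mathbb K$. The same argument applies at the right end.

It follows that $\sum_jW_jf_\infty^{\,j}=0$ for some polynomials $W_j$ in $e^{ikl_1},\dots,e^{ikl_d}$. After division by a power of $f_\infty$, we may assume that $W:=W_0$ is not identically zero in $k$. Hence

$$W(k)=G(k)f_\infty(k),\qquad G=-\sum_{j\ge1}W_jf_\infty^{\,j-1},\tag{9}$$

where $G$ is analytic and bounded in the upper half-plane. In particular $|f_\infty|\ge c|W|$.

The real translates of $W$ lie in a compact family of entire functions, parametrized by $\Omega$, which does not contain the zero function. By Hurwitz's theorem there is an integer $m\ge1$ such that every disc of radius $h+3$ centered on the real axis contains at most $m$ zeros of $W$. Let $\mathcal Z$ be the set of these zeros. Factoring them out and using compactness again, we obtain

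$$|W(k)|\ge c_0\min\{1,\mathrm{dist}(k,\mathcal Z)\}^m,\qquad 0\le \mathrm{Im}\,k\le h+1 .\tag{10}$$

## 4 The quantum scattering resonances

### 4.1 A uniform bound on the widths

Let $\mathcal N_N(x,y)$ be the number of resonances with $|x_n-x|\le1$ and $y_n\ge y$. We begin with two rough bounds, both uniform in $x$ and $\omega$:

$$\mathcal N_N(x,0)\le CN,\qquad \sum_{|x_n-x|\le1}y_n\le C .\tag{11}$$

The first is Jensen's formula, since $|Z_N(x+i)|\ge e^{-CN}$ while $|Z_N|\le e^{CN}$ on any disc of fixed radius around $x+i$. The second is (5) with $\eta=h$.

Now fix $0<y<h$. By (7) and (9), $|Gf_N-W|\le C_0e^{-Nl_{\min}y/2}$ for $\mathrm{Im}\,k\ge y/2$. Define $\delta$ by

$$c_0\delta^m=2C_0e^{-Nl_{\min}y/2}.$$

When $Ny$ is bounded, the first bound in (11) is all we need. We therefore assume that $Ny\ge1$ and $\delta<1/(10m)$. By (10), at every point with $y/2\le\mathrm{Im}\,k\le h+1$ and $\mathrm{dist}(k,\mathcal Z)\ge\delta$,

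$$|Gf_N-W|\le\tfrac12|W|,\qquad |f_N|\ge c\,\delta^m .\tag{12}$$

The zeros of $f_N$ counted by $\mathcal N_N(x,y)$ thus lie in the union of the open discs of radius $\delta$ centered on $\mathcal Z$. They occupy at most $m$ connected components of this union. Each such component $K$ consists of at most $m$ discs and has diameter at most $2m\delta$. There are two cases.

Suppose that $K$ lies in $\mathrm{Im}\,k\ge y/2$. Then (12) holds on its boundary. By Rouché's theorem $Gf_N$ has as many zeros in $K$ as $W$, so $f_N$ has at most $m$.

Suppose instead that $K$ reaches below the height $y/2$. It also reaches the height $y$, so $y\le4m\delta$ and $K$ lies below the height $4m\delta$. Consider the vertical segment above a point of $K$, between the heights $4m\delta$ and $(6m+1)\delta$. At most $m$ discs meet it, and they cannot cover it. It therefore contains a point at which (12) holds.

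We apply (5) at this point. Its right-hand side is at most $C\ln(1/\delta)$. Each zero in $K$ with $y_n\ge y$ contributes at least $cy/\delta$ to its left-hand side. The number of these zeros is consequently at most

$$\frac{C\delta\ln(1/\delta)}{y}\le CN\delta^{1/2}.$$

Adding the components, we obtain our first result.

**Theorem 1.** *Under condition (3), there are constants $c,C>0$ such that, for all $N\ge1$, $x\in\mathbb R$ and $y>0$,*

$$\mathcal N_N(x,y)\le C\big(1+Ne^{-cNy}\big),\qquad \mathrm{Prob}\{y_n\ge y\}\le C\Big(\frac1N+e^{-cNy}\Big).\tag{13}$$

For $y\ge\ln N/(cN)$, the ratio of the true probability to the prediction (1) is thus $O(\sqrt y)$. Hence (1) cannot hold for long chains with any $a>0$. We turn to the law that does hold.

### 4.2 Bloch waves

Let $\psi_j=(u_j,v_j)\in\mathbb C^{2w}$ be the right- and left-moving amplitudes at the cut after cell $j$, for $0\le j\le N$. They obey

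$$A\psi_j=B\psi_{j-1},\qquad A=\begin{pmatrix}I&-r'\\0&-t'\end{pmatrix},\quad B=\begin{pmatrix}t&0\\r&-I\end{pmatrix}.\tag{14}$$

The Bloch multipliers are the $2w$ roots of $\det(\lambda A-B)$ on the Riemann sphere. The values $0$ and $\infty$ are allowed, so $t$ need not be invertible.

Let $T(q)$ be the unitary bond matrix of one cell closed on itself with the phase $e^{iq}$. A multiplier $e^{iq}$ gives a fixed vector of $D(k)T(q)$, which is impossible for nonreal $k$. As $\mathrm{Im}\,k\to\infty$, $\det(\lambda A-B)\to\lambda^w$. Exactly $w$ multipliers therefore lie inside the unit circle when $\mathrm{Im}\,k>0$.

Let $\mathcal E_0$ be the discrete set of real $k$ at which one of the following occurs:

- the secular function of an isolated cell or end piece vanishes;
- $\det(\lambda A-B)$ vanishes for all $\lambda$;
- the number of distinct multipliers is smaller than its generic value.

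Near a real $x\notin\mathcal E_0$, the multipliers and their root spaces are analytic in $k$.

Consider a multiplier $e^{i\kappa(k)}$ of modulus one at $x$. The function $\kappa$ is real at $x$ and is never real off the real axis. Near $x$, the preimage of the real line under $\kappa$ consists of as many arcs as the order of the zero of $\kappa-\kappa(x)$. There is therefore a single arc, it is the real axis, and $\kappa'(x)\ne0$.

We write these multipliers as $e^{i\kappa_\alpha}$ for right-moving modes and $e^{-i\kappa_\alpha}$ for left-moving modes, with $\kappa'_\alpha>0$ in both cases. The speed of a mode is $1/\kappa'_\alpha$ cells per unit time. The Riesz projections of the pencil give an analytic splitting

$$\mathbb C^{2w}=E_s\oplus E_+\oplus E_-\oplus E_u$$

into decaying, right-moving, left-moving and growing solutions.

For real $k$, the Hermitian flux form $J=|u|^2-|v|^2$ is conserved along the chain. Letting $j\to\pm\infty$ shows that $E_s$ and $E_u$ are isotropic and orthogonal to $E_\pm$. It also shows that the root spaces of distinct unimodular multipliers are orthogonal. Hence $J$ is nondegenerate on each of these root spaces, and $\dim E_s=\dim E_u$. Since $\dim E_s+\dim E_+=w$, the spaces $E_\pm$ have a common dimension $p=p(x)$.

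For $\mathrm{Im}\,k>0$ the flux is nonincreasing in $j$, so it is nonnegative on solutions that decay to the right. By continuity and nondegeneracy, $J$ is positive definite on $E_+$ at real $k$. Likewise it is negative definite on $E_-$. Translation therefore acts unitarily on each propagating root space, with a single eigenvalue, and so it is scalar there. By analyticity it remains scalar for complex $k$ near $x$.

The general solution of (14) is thus

$$\psi_j=V_sM_s^{\,j}c_s+V_+\Lambda_+^{\,j}c_++V_-\Lambda_-^{N-j}c_-+V_uM_u^{N-j}c_u .\tag{15}$$

The $V$'s are analytic bases, with $V_\pm$ normalized to unit flux at $x$. The matrices $M_s,M_u$ have spectral radius less than one, and $\Lambda_\pm=\mathrm{diag}(e^{i\kappa_\alpha})$.

We also need the total weight of the propagating modes. For real $q$, the zeros of $\det[I-D(k)T(q)]$ are real. The eigenphases of $D(k)T(q)$ increase with $k$, and their sum increases at the rate $2\ell$. An interval of length $X$ therefore contains $\ell X/\pi+O(1)$ zeros, uniformly in $q$ and $\omega$.

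Average this count over $q$. By the change of variables $q=\pm\kappa_\alpha(x)$, the propagating modes contribute $(2\pi)^{-1}\int\sum_\alpha\kappa'_\alpha\,dx$. A point of $\mathcal E_0$ contributes only if it is a zero for all $q$, that is, a flat band. Thus $\sum_\alpha\kappa'_\alpha$ is locally integrable, uniformly in $\omega$, and

$$\Big\langle\sum_{\alpha=1}^{2p}\kappa'_\alpha\Big\rangle=2\ell\,(1-m_{\rm fb}),\tag{16}$$

where $m_{\rm fb}$ is the mean share of flat bands in the density of states.

### 4.3 The effective graph

The end pieces impose $u_0=r_Lv_0$ and $v_N=r_Ru_N$, where $r_L,r_R$ are their reflection matrices. The left condition, restricted to $E_s\oplus E_+$, is a $w\times w$ matrix $K_L(k)$. It is invertible for $\mathrm{Im}\,k>0$, because a kernel vector would give a square-summable fixed vector of $DT$ on the half-infinite chain. The same holds for the corresponding matrix $K_R$.

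Let $\mathcal E$ be the union of $\mathcal E_0$ with the real zeros of $\det K_L$, $\det K_R$ and $W$. This set is closed and countable.

For $x\notin\mathcal E$, the incoming amplitudes on the left leads and $c_-$ determine the outgoing amplitudes on these leads and $c_+$, when $c_u=0$. This map conserves flux, so it is unitary. Its diagonal blocks are $S_L(x+i0)$ and a $p\times p$ matrix $\rho_L$, which reflects Bloch waves at the left end. Define $\rho_R$ similarly. Then

$$\rho=\begin{pmatrix}0&\rho_L\\ \rho_R&0\end{pmatrix},\qquad \|\rho\|\le1,\qquad |\det\rho(x)|=|f_\infty(x+i0)|>0 .\tag{17}$$

If the chain is cut out, then $\|\rho\|<1$. Indeed, $|\rho_Lc_-|=|c_-|$ means that the corresponding solution vanishes on the leads. It then extends by zero to a solution on the infinite periodic graph. Its propagating components change by nonzero factors from one cell to the next and vanish far to the left, so $c_-=0$. The right end is treated in the same way.

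For phases $\theta\in\mathbb R^{2p}$, we define

$$F_x(\zeta;\theta)=\det\Big[I-\rho(x)\,\mathrm{diag}\big(e^{i(\theta_\alpha+\zeta\kappa'_\alpha(x))}\big)\Big].\tag{18}$$

This is the secular function, in the variable $\zeta$, of a graph with two vertices $\rho_L,\rho_R$ joined by directed bonds of lengths $\kappa'_\alpha$. We call it the effective graph at $x$.

We now eliminate the evanescent modes, as is done for block Toeplitz determinants [15]. Insert (15) in the two boundary conditions and multiply them by $K_L^{-1}$ and $K_R^{-1}$. The terms containing $M_s^N$ or $M_u^N$ are exponentially small. Without them the system is block triangular, with an identity block for $(c_s,c_u)$ and the equations

$$c_+=\rho_L\Lambda_-^Nc_-,\qquad c_-=\rho_R\Lambda_+^Nc_+ .$$

All the eliminations leading to this system are analytic and invertible, so they preserve the multiplicities of zeros. Moreover, $N\kappa(x+\zeta/N)=N\kappa(x)+\zeta\kappa'(x)+O(1/N)$. Therefore

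$$Z_N(x+\zeta/N)=(\text{nonvanishing factor})\times\big[F_x(\zeta;N\kappa(x))+O(1/N)\big],\tag{19}$$

uniformly for bounded $\zeta$ and for $x$ in a compact subset of $\mathbb R\setminus\mathcal E$.

Write the zeros of $F_x$ as $\zeta=\xi-is$. Let $\nu_{x,\theta}$ be the measure in $s$ giving their density per unit $\xi$, defined as in (6). It is zero when $p=0$.

Jessen's formula [16] states that the mean of $\ln|F_x|$ over $\xi$ has second derivative $2\pi\nu_{x,\theta}$ with respect to $s$. This mean equals $0$ for $s<0$ and $\ln|\det\rho|+s\sum_\alpha\kappa'_\alpha$ for large $s$. Taking norms in (18) also locates the zeros. We obtain

$$\int d\nu_{x,\theta}=\frac{\sum_\alpha\kappa'_\alpha}{2\pi},\qquad \int s\,d\nu_{x,\theta}=\frac{1}{2\pi}\ln\frac1{|\det\rho|},\qquad \mathrm{supp}\,\nu_{x,\theta}\subset\Big[\frac{\ln(1/\|\rho\|)}{\max\kappa'_\alpha},\frac{\ln\|\rho^{-1}\|}{\min\kappa'_\alpha}\Big].\tag{20}$$

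### 4.4 Distribution of the widths

Let $\varphi$ be continuous with compact support in $(0,\infty)$, and let $\chi$ be continuous with compact support. We first show that

$$\frac1N\sum_n\chi(x_n)\varphi(Ny_n)-\int\chi(x)\,\nu_{x,N\kappa(x)}[\varphi]\,dx\longrightarrow0 .\tag{21}$$

*Away from the exceptional set.* Suppose that the support of $\chi$ avoids $\mathcal E$. Take a continuous function $g$ with compact support and integral one, and let $g_X(\xi)=X^{-1}\int_0^Xg(\xi-\tau)\,d\tau$.

The function $\Phi_x(\theta)=\sum g(\xi)\varphi(s)$, where the sum runs over the zeros of $F_x(\cdot\,;\theta)$, is continuous in $\theta$. Since $F_x(\zeta+\tau;\theta)=F_x(\zeta;\theta+\tau\kappa')$,

$$\sum g_X(\xi)\varphi(s)=\frac1X\int_0^X\Phi_x(\theta+\tau\kappa')\,d\tau\longrightarrow\nu_{x,\theta}[\varphi]\qquad(X\to\infty).\tag{22}$$

By Weyl's theorem the convergence is uniform in $\theta$. These quantities are also bounded uniformly for $x$ in the support of $\chi$.

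Fix $X$. Locally in $x$, the functions $F_x(\cdot\,;\theta)$ form a compact family with no identically vanishing member. By (19) and Hurwitz's theorem, the sum

$$\sum_n g_X\big(N(x_n-x)\big)\varphi(Ny_n)$$

differs from the left-hand side of (22), taken at $\theta=N\kappa(x)$, by $o(1)$ uniformly in $x$.

Multiply by $\chi(x)$ and integrate. We have $\int\chi(x)g_X(N(x_n-x))\,dx=[\chi(x_n)+o(1)]/N$, and by (11) only $O(N)$ resonances are involved. Letting $N\to\infty$ and then $X\to\infty$ proves (21) in this case.

*Near the exceptional set.* Let $\varphi$ vanish beyond $s_0$. Since $|\varphi(Ny_n)|/N\le Cy_n$, the first term of (21) is controlled by the measure

$$\sigma_N=\sum_{Ny_n\le s_0}y_n\,\delta_{x_n}.$$

These measures are locally bounded by (11). Let $\sigma$ be a vague limit along a subsequence. By (5), (7) and (9), for every real $x$,

$$\sigma(\{x\})\le\frac\eta2\ln\frac1{|f_\infty(x+i\eta)|}=O\Big(\eta\ln\frac1\eta\Big)\qquad(\eta\to0).$$

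So $\sigma$ has no atoms, and it gives zero mass to the countable set $\mathcal E$.

Write $\chi=\chi_1+\chi_2$, where the support of $\chi_1$ avoids $\mathcal E$ and $\chi_2$ is supported in a small neighborhood of $\mathcal E$. Along the subsequence, the contribution of $\chi_2$ to the first term of (21) can be made arbitrarily small. So can its contribution to the second term, because $\sum_\alpha\kappa'_\alpha$ is locally integrable. Every subsequence has a further subsequence of this kind, so (21) follows.

*Averaging.* The Bloch data at $x$ depend only on the corresponding point of $\Omega$. They are defined almost everywhere on $\Omega$, since the exceptional points are countable on each orbit. Equation (21) holds for every $\omega$, and both of its terms are bounded uniformly in $\omega$ and $N$. We may therefore average it and use (6).

Let $\Pi_N$ be the probability distribution of $Ny_n$, and put

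$$\widehat\Pi_N=m_{\rm fb}\,\delta_0+\frac\pi\ell\,\big\langle\nu_{x,N\kappa(x)}\big\rangle .\tag{23}$$

We have shown that $\Pi_N[\varphi]-\widehat\Pi_N[\varphi]\to0$ for the test functions above. By (16) and (20), $\widehat\Pi_N$ is a probability measure. The sequence $\Pi_N$ is tight by Theorem 1. The sequence $\widehat\Pi_N$ is tight because the support bound in (20) does not depend on $\theta$. For any bounded continuous $\varphi$, we can now subtract $\varphi(0)$ and approximate by the previous test functions. This proves our second result.

**Theorem 2.** *Under condition (3), the local law (21) holds. Moreover, for every bounded continuous function $\varphi$ on $[0,\infty)$,*

$$\lim_{N\to\infty}\big(\Pi_N[\varphi]-\widehat\Pi_N[\varphi]\big)=0,$$

*where $\widehat\Pi_N$ is the average (23) of the width distributions of the effective graphs (18).*

By (22), $\nu_{x,\theta}$ depends on $\theta$ only through the factors $e^{i\mathbf n\cdot\theta}$ with $\mathbf n\in\mathbb Z^{2p}$ and $\mathbf n\cdot\kappa'=0$. Thus $N$ enters (23) only through rational relations among the inverse speeds. There is no dependence on $N$, and $\Pi_N$ converges, if almost everywhere one of the following holds:

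- $p\le1$;
- the $2p$ numbers $\kappa'_\alpha$ are rationally independent;
- the chain is time-reversal invariant, so that $\kappa_{p+\alpha}=\kappa_\alpha$, and $\kappa'_1,\dots,\kappa'_p$ are rationally independent.

For a cut-out chain, $\|\rho\|<1$ and (20) show that all resonances but a fraction $m_{\rm fb}$ have widths of the exact order $1/N$. If $m_{\rm fb}<1$, the prediction (1) then also fails for $N^{-2}\ll y\ll N^{-1}$. In that range it tends to zero, whereas the true probability is at least $1-m_{\rm fb}-o(1)$.

### 4.5 Edge resonances and a sum rule

Let $\mu_\infty$ be the density of the zeros of $f_\infty$ in the upper half-plane, as a measure in $\mathrm{Im}\,k$. By (7) and Hurwitz's theorem, $\mu_N\to\mu_\infty$ vaguely on $(0,\infty)$. By (9) these zeros are among those of $W$, so $\mu_\infty$ has finite total mass. They form the family of broad resonances, independent of $N$, that was noticed in [1].

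The function $\langle\ln|f_\infty(x+iy)|\rangle$ of $y$ has second derivative $2\pi\mu_\infty$ and equals $\ln|\det T|$ for $y\ge h$. It is continuous at $y=0$, because $c|W|\le|f_\infty|\le1$ and (10) give uniform integrability. With (17) and (20), we find

$$2\ell\int s\,d\widehat\Pi_N(s)+2\pi\int y\,d\mu_\infty(y)=\ln\frac1{|\det T|}.\tag{24}$$

## 5 Time evolution of the staying probability

We consider waves that move at unit speed along the directed bonds and leads and are scattered by the vertex matrices. The generator $H_N=-i\,d/dx$ is self-adjoint and has the scattering matrix (2). Its propagator is the path sum of [1] with the dispersion removed.

Fix a normalized state $\psi$ supported on finitely many cells, and place it in the middle of a cut-out chain. Let $P_N(t)=\|1_{\Gamma_N}e^{-itH_N}\psi\|^2$, where $1_{\Gamma_N}$ projects on the bonds. Nothing comes in from the leads, so $P_N$ is nonincreasing. By finite propagation speed, $P_N(t)=1$ for $t\le cN$ once $N$ is large.

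Let $H_\infty$ be the generator on the infinite chain, and let $\psi_{\rm fb}$ be the projection of $\psi$ on its eigenfunctions, that is, on the flat bands. Since $\mathcal E$ is closed and countable, for each $\varepsilon>0$ there is a continuous $\chi$, with $0\le\chi\le1$ and compact support in $\mathbb R\setminus\mathcal E$, such that

$$\|(1-\chi(H_\infty))\psi\|\le\|\psi_{\rm fb}\|+\varepsilon .$$

The autocorrelation functions of $\psi$ for $H_N$ and $H_\infty$ coincide for $|t|\le cN$. The spectral measures therefore converge weakly, and $\|(1-\chi(H_N))\psi\|\to\|(1-\chi(H_\infty))\psi\|$.

On the support of $\chi$, $\|\rho\|$ stays below a constant smaller than one. For large $N$, the linear system of Subsection 4.3 then has a uniformly bounded inverse. So $H_N$ has no eigenvalue there. By (15), the scattering states $\Psi_{k,c}$, with unit incoming amplitude on the lead $c$, are bounded on all bonds uniformly in $N$. Hence $\|1_{\Gamma_N}\Psi_{k,c}\|^2\le C_\chi N$.

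Expand

$$\chi(H_N)\psi=\frac1{\sqrt{2\pi}}\int\sum_c\beta_c(k)\Psi_{k,c}\,dk,\qquad \int\sum_c|\beta_c|^2\,dk\le1 .$$

Plancherel's theorem in time, used as in Kato's theory of smooth operators [17], gives

$$\int_{\mathbb R}\|1_{\Gamma_N}e^{-itH_N}\chi(H_N)\psi\|^2dt=\int\Big\|1_{\Gamma_N}\sum_c\beta_c(k)\Psi_{k,c}\Big\|^2dk\le C_\chi N .$$

Since $P_N$ is nonincreasing, the triangle inequality yields

$$\sqrt{P_N(t)}\le\Big(\frac1t\int_0^tP_N\Big)^{1/2}\le\sqrt{\frac{C_\chi N}{t}}+\|(1-\chi(H_N))\psi\| .$$

Letting $N\to\infty$ and then $\varepsilon\to0$, we arrive at our third result.

**Theorem 3.** *For a cut-out chain satisfying (3), $P_N(t_N)\to1$ if $t_N/N\to0$, while*

$$\limsup_{N\to\infty}P_N(t_N)\le\|\psi_{\rm fb}\|^2\qquad\text{if } t_N/N\to\infty .$$

Without flat bands, the packet has therefore left at times $N\ll t\ll N^2$, when the classical factor $e^{-\gamma_{\rm cl}t}$ is still close to one.

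This conclusion survives an average over the energy. Multiplying $\psi$ by a carrier wave $e^{i\bar kx}$ on each directed bond amounts to changing $\omega$. Theorem 3 holds for every $\omega$, so by bounded convergence the staying probability averaged over $\bar k$ also tends to zero when $m_{\rm fb}=0$.

This average removes the interference between paths of different lengths. It keeps the interference between distinct paths of equal length, such as the same loops traversed in a different order, which the classical limit taken in [1] discards. The persistence of such terms at high energy is known [18]. Theorem 3 shows that on a periodic chain they change the escape time from $N^2$ to $N$.

## 6 Examples and discussion

### 6.1 The multiconnected chain

The chain on which (1) was tested in [1] has Neumann vertices of valence five. Five is odd, so no vertex has as many leads as bonds, and (3) holds. Theorems 1 and 2 apply for every choice of the lengths. In particular, the power law seen there for $N\le8$ does not persist as $N$ grows.

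### 6.2 The linear chain

The second chain of [1] has alternating bonds of rationally independent lengths $l_a,l_b$, so that $\ell=l_a+l_b$. Its vertices alternate between two types, with reflection amplitudes $ir_1,ir_2$ and transmission amplitudes $t_1,t_2$. Here $0<r_1,r_2<1$ and $t_j=(1-r_j^2)^{1/2}$. We take both end vertices of the first type, with a bond $a$ at the left end. Then $|\det T|=r_1^2$, and there are no flat bands.

The phases $\phi_a=xl_a$ and $\phi_b=xl_b$ are uniformly distributed on the two-torus. Put $\phi_\pm=\phi_a\pm\phi_b$. Multiplying the vertex and bond transfer matrices gives a matrix $\mathcal M\in SU(1,1)$ for one cell, with

$$t_1t_2\,\mathcal M_{11}=e^{i\phi_+}+r_1r_2\,e^{-i\phi_-}.$$

The bands are given by $\cos\kappa=\mathrm{Re}\,\mathcal M_{11}$. The ratio of the components of the right-moving eigenvector is $S_L$, and $|\rho_L|=|S_L|$. The right end follows by exchanging $a$ and $b$. We get

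$$t_1t_2\cos\kappa=\cos\phi_++r_1r_2\cos\phi_-,\qquad \kappa'=\frac{|\ell\sin\phi_++r_1r_2(l_a-l_b)\sin\phi_-|}{t_1t_2|\sin\kappa|},$$

$$\ln\frac1{|\rho_{L,R}|}=\operatorname{artanh}\frac{t_1t_2|\sin\kappa|}{|\sin\phi_+\mp r_1r_2\sin\phi_-|}.$$

All the zeros of (18) lie on one horizontal line, with density $\kappa'/\pi$. Theorem 2 thus gives the explicit limit

$$\lim_{N\to\infty}\Pi_N[\varphi]=\frac1\ell\iint_{\rm bands}\frac{d\phi_a\,d\phi_b}{4\pi^2}\;\kappa'\;\varphi\Big(\frac{\ln(1/|\rho_L\rho_R|)}{2\kappa'}\Big).\tag{25}$$

For the edge resonances, write (8) for the block that starts at the first vertex and ends with the bond $b$. Its solution $S_L$ is the unique fixed point of a strict contraction of the unit disc. It therefore vanishes exactly when the block is reflectionless, that is, when $r_1+r_2e^{2ikl_a}=0$. The same holds for $S_R$ with $l_b$ in place of $l_a$.

There are no edge resonances if $r_1\ge r_2$. If $r_1<r_2$, they lie on the two lines

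$$y=\frac{\ln(r_2/r_1)}{2l_a},\qquad y=\frac{\ln(r_2/r_1)}{2l_b},$$

with densities $l_a/\pi$ and $l_b/\pi$. By (24), the mean of the law (25) is

$$\frac1\ell\,\ln\frac1{\max(r_1,r_2)} .$$

It depends only on the stronger scatterer, whereas the diffusion coefficient computed in [1] depends on both.

This example also shows that both terms in (13) are needed. The constant term accounts for the edge resonances when $r_1<r_2$. When $r_1=r_2$, $\rho_L$ vanishes on the line $\phi_a=\pi/2$, which runs through the interior of a band. The law (25) then gives mass at least $ce^{-Cs}$ to $[s,\infty)$.

## 7 Conclusion

For a periodic open quantum graph with $\det T\ne0$, the resonance widths do not follow the diffusive law (1) in the limit of a long chain. Apart from flat bands and a bounded density of edge resonances, they are governed by the ballistic scale $1/N$. Their distribution on that scale is the average (23) over two-vertex graphs of Bloch waves. The time evolution agrees with this picture, since a wave packet leaves a cut-out chain in a time of order $N$.

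The results have three limits. Chains with $\det T=0$ are not covered. Theorem 3 concerns the evolution without dispersion. Finally, the constants depend on the cell, so nothing here excludes (1) for disordered chains, or for cells whose number of channels grows with $N$, where diffusive behavior is expected [3,9].
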